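\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}

\title{Superintegrability of the Kalnins--Kress--Miller systems\\ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalnins, Kress and Miller found two families of $n$-dimensional Hamiltonians, of oscillator and of Kepler--Coulomb type, with $2n-1$ independent integrals polynomial in the momenta. We give a short proof of this for both families and all $n$. Each extra integral is a multiple of the time average of a monomial. The average is computed by a polynomial in a vector field, so the integral is globally defined and polynomial in the momenta by construction. The proof needs no quadratures, action--angle variables, or explicit ladder functions.
\end{abstract}

\section{The theorem}

Let $n\ge2$, let $k_1,\dots,k_{n-1}$ be positive rationals, and let $\alpha,\beta_1,\dots,\beta_n$ be arbitrary complex numbers. We use coordinates $q_0=r,q_1,\dots,q_{n-1}$, momenta $p_0,\dots,p_{n-1}$, and the bracket $\{F,G\}=\sum_i(F_{p_i}G_{q_i}-F_{q_i}G_{p_i})$. Put $L_n=\beta_n$ and
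\begin{align*}
L_j&=p_j^2+\frac{\beta_j}{\cos^2k_jq_j}+\frac{L_{j+1}}{\sin^2k_jq_j}\qquad(1\le j\le n-1),\\
H=L_0&=p_0^2+V(r)+\frac{L_1}{r^2},
\end{align*}
where $V=\alpha r^2$ (oscillator) or $V=\alpha/r$ (Kepler--Coulomb). The phase space is the connected open set $M\subset\mathbb C^{2n}$ on which $r$ and all $\sin 2k_jq_j$ are nonzero.

Write $u_0=r^2$ and $u_j=\sin^2k_jq_j$. Set $k_0=1$ for the oscillator and $k_0=\frac12$ for Kepler--Coulomb. For each $j=1,\dots,n-1$ choose positive integers $a,b$ with $a/b=k_{j-1}/k_j$, and put
\[
c=\frac{a}{4k_{j-1}}=\frac{b}{4k_j},\qquad
D=c\,u_{j-1}\{L_{j-1},\,\cdot\,\},\qquad
x=\frac1{u_{j-1}},\qquad y=u_j .
\]
There is one exception: for Kepler--Coulomb and $j=1$, take $x=1/r$. Define
\begin{equation}\label{K}
\boxed{\;K_j=\prod_{m=1}^{2ab}\bigl(D^2+m^2L_j\bigr)\,\bigl(x^by^a\bigr).\;}
\end{equation}

\begin{theorem}
The $2n-1$ functions $L_0,\dots,L_{n-1},K_1,\dots,K_{n-1}$ are defined on all of $M$, are polynomial in the momenta, and Poisson-commute with $H$. Their differentials are independent on a dense open set, and the $L_i$ are in involution. Thus $H$ is superintegrable.
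\end{theorem}

Like $H$, each $K_j$ has period $\pi/k_i$ in the angle $q_i$ and is real for real data. The theorem therefore includes the real case, since a nonzero holomorphic Jacobian minor cannot vanish on an open set of real points.

\section{Earlier proofs, and what is new}

For $n=2$ these are the systems of Tremblay, Turbiner and Winternitz \cite{TTW} and of Post and Winternitz \cite{PW}. Classical superintegrability of the first was proved by Kalnins, Miller and Pogosyan \cite{KMP}. Superintegrability of the two families above is due to Kalnins, Kress and Miller \cite{KKM}. They work out $n=3$ and one case with $n=4$, and observe that the calculation extends to all $n$. They evaluate the Hamilton--Jacobi quadratures as inverse hyperbolic functions, apply addition formulas, and clear denominators. Action--angle treatments are given in \cite{Gonera,HLNSY}.

The simplest earlier proof I know is complex factorization. See Ra\~nada \cite{Ranada} for $n=2$, Kalnins and Miller \cite{KM} for Kepler--Coulomb with $n=3$, and also \cite{CKN,BHKN}. For the full theorem, that method has three tasks before it reaches independence.
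\begin{enumerate}
\item[(i)] Exhibit four kinds of complex functions involving $\sqrt{L_j}$: an angular ladder function, an angular shift function, and a radial function for each potential.
\item[(ii)] Establish the evolution equation of each, by computing Poisson brackets or by quadrature.
\item[(iii)] Remove $\sqrt{L_j}$ from products of their powers by a binomial and parity argument.
\end{enumerate}
The extension method of Chanu, Degiovanni and Rastelli, reviewed in \cite{CR}, gives operator formulas without radicals. It starts from a solution of an auxiliary differential equation, runs a recursion, and applies powers of an operator adapted to the radial potential. It reaches the Kepler--Coulomb case by coupling-constant metamorphosis.

\medskip
\noindent\textbf{What is new} is formula \eqref{K} and the resulting proof, neither of which I have found in the literature. Task (i) disappears, because $x$ and $y$ are functions of position that already occur in $H$. Task (ii) is replaced by rewriting the definitions of the $L_i$ as quadratics, of which only the leading coefficient matters. Task (iii) disappears, because \eqref{K} is visibly polynomial. One argument covers both potentials, every $n$, and all values of the coupling constants. The price is a larger degree bound, $4ab$. Section~\ref{comp} recovers the low degrees in a few lines.

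The ingredients are classical. Passing to a reciprocal variable with a new time is the Clairaut--Binet substitution; see \cite{GN} for linearization of the planar system and \cite{CKN} for the Lissajous picture. Averaging over a periodic flow is standard in normal form theory. Projecting by a product of factors, each killing unwanted eigenvalues, is the device known as L\"owdin's projector \cite{Lowdin}. The independence argument in Step~4 is a triangular form of the one in \cite{KKM}. No result from these sources is used in the proof.

\section{Proof}

The operators $D$ and multiplication by $L_j$ preserve the holomorphic functions on $M$ that are polynomial in the momenta. So $K_j$ is such a function. It remains to prove conservation and independence.

\paragraph{Step 1: the chain.}
Say that $F$ has \emph{level} $j$ if it depends only on the $q_i,p_i$ with $i\ge j$. For such $F$,
\begin{equation}\label{chain}
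\{L_{j-1},F\}=u_{j-1}^{-1}\{L_j,F\}.
\end{equation}
Hence a function of level $j$ that commutes with $L_j$ commutes with all of $L_0,\dots,L_j$. In particular the $L_i$ are in involution.

\paragraph{Step 2: $x$ and $y$ are harmonic oscillators.}
Fix $j$. We claim that
\begin{equation}\label{quad}
(Dx)^2=a^2(-L_jx^2+Ax+A'),\qquad (Dy)^2=b^2(-L_jy^2+By+B'),
\end{equation}
where $A,A',B,B'$ are affine functions of the $L_i$ with constant coefficients.

For $i\ge1$, multiplying the definition of $L_i$ by $u_i(1-u_i)$ gives
\[
\Bigl(\frac{\{L_i,u_i\}}{4k_i}\Bigr)^2=p_i^2u_i(1-u_i)=-L_iu_i^2+(L_i+L_{i+1}-\beta_i)u_i-L_{i+1}.
\]
For $i=j$ this is the claim for $y$, since $Dy=c\{L_j,u_j\}$ by \eqref{chain}. For $i=j-1\ge1$, multiplication by $x^2$ turns it into the claim for $x$, since $Dx=-cx\{L_{j-1},u_{j-1}\}$. For $j=1$ the definition of $H$ gives
\[
(Dx/a)^2=
\begin{cases}
p_0^2/r^2=-L_1x^2+Hx-\alpha&\text{(oscillator)},\\
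p_0^2=-L_1x^2-\alpha x+H&\text{(Kepler--Coulomb)}.
\end{cases}
\]

\paragraph{Step 3: $K_j$ is an average.}
Let $E=c\{L_j,\cdot\}$. This vector field commutes with $D$, because $L_j$ commutes with $L_{j-1}$ and $u_{j-1}$. Both fields kill every $L_i$. Also $Ex=0$ and $(D-E)y=0$.

Take a point $z$ in the dense set where $L_j$, $Dx$ and $Dy$ are nonzero. Flow from $z$ for a small time $s$ along $D-E$ and a small time $t$ along $E$, and regard all functions as functions of $(s,t)$. Then $D=\partial_s+\partial_t$, $E=\partial_t$, $x=x(s)$, $y=y(t)$, and the $L_i$ are constant. Choose a number $\lambda$ with $\lambda^2=-L_j(z)$.

Differentiating \eqref{quad} gives $x''=a^2\lambda^2x+\text{const}$ and $y''=b^2\lambda^2y+\text{const}$, so
\begin{equation}\label{xy}
x=x_-e^{-a\lambda s}+x_0+x_+e^{a\lambda s},\qquad
y=y_-e^{-b\lambda t}+y_0+y_+e^{b\lambda t}.
\end{equation}
With $N=ab$, it follows that
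\[
x^b=\sum_{\mu=-N}^{N}\xi_\mu e^{\mu\lambda s},\qquad
y^a=\sum_{\nu=-N}^{N}\eta_\nu e^{\nu\lambda t}
\]
for some constants $\xi_\mu,\eta_\nu$. The operator $D^2+m^2L_j$ multiplies $e^{\lambda(\mu s+\nu t)}$ by $\bigl(m^2-(\mu+\nu)^2\bigr)L_j$. So the product in \eqref{K} kills every term with $\mu+\nu\ne0$, leaving
\begin{equation}\label{avg}
K_j=\bigl((2N)!\bigr)^2L_j^{2N}\sum_{\nu=-N}^{N}\xi_{-\nu}\eta_\nu\,e^{\nu\lambda(t-s)}.
\end{equation}
This is a function of $t-s$. Hence $DK_j=0$ at $z$, and by density on all of $M$.

For a suitable $z$, the function \eqref{avg} is not constant. Indeed, $x'(0)\neq0$, so one of $x_\pm$ is nonzero. Changing the sign of $p_{j-1}$ in $z$ reverses $x'(0)$ and preserves $x(0)$, $y(0)$, $y'(0)$ and all $L_i$. It therefore swaps $x_+$ and $x_-$ and leaves $y(t)$ unchanged. Likewise, changing the sign of $p_j$ swaps $y_+$ and $y_-$. So we can make the top coefficient $\xi_{-N}\eta_N=x_-^by_+^a$ nonzero, and then $EK_j\not\equiv0$. Altogether,
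\begin{equation}\label{three}
K_j\text{ has level }j-1,\qquad \{L_{j-1},K_j\}=0,\qquad \{L_j,K_j\}\not\equiv0 .
\end{equation}
By Step 1, $\{L_i,K_j\}=0$ for all $i<j$. In particular $\{H,K_j\}=0$.

\paragraph{Step 4: independence.}
Since $M$ is connected, all $p_i$ and all $\{L_j,K_j\}$ are nonzero on a dense open set. Suppose that $\sum\gamma_i\,dL_i+\sum\delta_j\,dK_j=0$ at a point of this set. Evaluating on the vector fields $\{L_1,\cdot\},\{L_2,\cdot\},\dots$ in turn gives $\delta_1=0$, $\delta_2=0$, and so on. Evaluating next on $\partial/\partial p_0,\partial/\partial p_1,\dots$ in turn gives $\gamma_0=0$, $\gamma_1=0$, and so on. \qed

\section{Complements}\label{comp}

The theorem is now proved. For completeness we also recover the secondary statements of \cite{KKM}.

\paragraph{Low degrees.}
\emph{Each $K_j$ can be replaced by an integral $J_j$ of degree at most $2(a+b)-2$ in the momenta.}

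By \eqref{quad}, the constants in \eqref{xy} satisfy $x_0=A/(2L_j)$ and $y_0=B/(2L_j)$. Hence
\begin{align*}
X&:=A-2L_jx-2\lambda\,Dx/a=-4L_jx_-e^{-a\lambda s},\\
Y&:=B-2L_jy+2\lambda\,Dy/b=-4L_jy_+e^{b\lambda t}.
\end{align*}
These are the functions from which the factorization method starts. Expand $X^bY^a$ as a polynomial in $\lambda$, keep the even part, and put $\lambda^2=-L_j$. Every term except $A^bB^a$ contains $L_j$. So the result is $A^bB^a+L_jJ_j$, where $J_j$ is polynomial in the momenta of degree at most $2(a+b)-2$. (Dividing out $L_j$ in this way is taken from \cite{KM}.) As a function of $(s,t)$,
\[
A^bB^a+L_jJ_j=\tfrac12(-4L_j)^{a+b}\bigl(x_-^by_+^ae^{N\lambda(t-s)}+x_+^by_-^ae^{-N\lambda(t-s)}\bigr).
\]
As in Step 3, $J_j$ satisfies \eqref{three}, so Step 4 applies.

For $n=3$ and $k_1=k_2=1$, the degree bounds are $(2,2)$ for the oscillator and $(4,2)$ for Kepler--Coulomb. For the oscillator with $(k_1,k_2,k_3)=(2,1,1)$ they are $(4,4,2)$. These do not exceed the degrees obtained for the same examples in \cite{KKM}.

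\paragraph{Conformal flatness.}
\emph{For $n=4$, the metric $g$ of $H$ is conformally flat if and only if $k_1=k_2$.}

With $\rho=\log r$,
\[
\frac{g}{r^2\sin^2k_1q_1}=\frac{d\rho^2+dq_1^2}{\sin^2k_1q_1}+\bigl(dq_2^2+\sin^2(k_2q_2)\,dq_3^2\bigr).
\]
This is a product of two surfaces, with Gauss curvatures $-k_1^2$ and $k_2^2$. Put $\sigma=k_2^2-k_1^2$. In an orthonormal frame adapted to the product, the Weyl tensor has $W_{1212}=W_{3434}=\sigma/3$ and $W_{ilil}=-\sigma/6$ for $i\le2<l$. Up to symmetries, its other components are zero. So it vanishes exactly when $k_1=k_2$. In particular, the example $(2,1,1)$ is superintegrable on a space that is not conformally flat.

\paragraph{General chains.}
The local construction in \cite{KKM}, which our proof does not need, concerns arbitrary chains $L_i=p_i^2+V_i(q_i)+f_i(q_i)L_{i+1}$. Where all $p_i\ne0$, solve locally for $p_i$ in terms of $q_i,L_i,L_{i+1}$. Holding the $L_i$ fixed in the integrals, put
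\[
T_j=\int\frac{dq_j}{2p_j}-\int\frac{f_{j-1}\,dq_{j-1}}{2p_{j-1}}.
\]
Step 1 holds with $f_{j-1}$ in place of $u_{j-1}^{-1}$. It gives $\{L_j,T_j\}=1$ and $\{L_{j-1},T_j\}=f_{j-1}-f_{j-1}=0$. Thus $T_j$ satisfies \eqref{three}, and Step 4 gives $2n-1$ independent local integrals.

\end{document}
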